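# The first variation of functional Wulff shapes via polar coordinates about a half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Ulivelli's formula for the first variation of the weighted measure of the epigraph of $(u^*+t\zeta)^*$. In polar coordinates about a vertical half-line inside the epigraph, the formula follows from one application of dominated convergence. The same proof covers singular weights, unbounded domains and a larger class of perturbations.

## 1. The theorem and earlier work

Throughout, $u:\mathbb R^n\to(-\infty,\infty]$ is convex, lower semicontinuous and not identically $+\infty$. Its domain is $D=\{u<\infty\}$, and $N_D$ is the outer unit normal of $D$. Write $g^*(x)=\sup_y\,(x\cdot y-g(y))$. For continuous $\zeta:\mathbb R^n\to\mathbb R$, put
$$u_t=(u^*+t\zeta)^*,\qquad E_t=\{(x,z)\in\mathbb R^n\times\mathbb R: u_t(x)\le z\},\qquad E=E_0 .$$
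Since $u^{**}=u$, the set $E$ is the epigraph of $u$. The letter $\rho$ denotes a continuous, positively $1$-homogeneous function on $\mathbb R^n$.

**Ulivelli's theorem** [U, Theorem 3.15]. *Let $D$ be compact with nonempty interior, and let $\zeta-\rho$ be bounded. Let $\psi\in C(\mathbb R^n)$ and $\phi\in C(\mathbb R)$ be nonnegative, with $\phi$ integrable near $+\infty$ and tending to $0$ there. Put $\Phi(a)=\int_a^\infty\phi$. Then*
$$\frac{d}{dt}\Big|_{t=0}\int_{\mathbb R^n}\Phi(u_t)\,\psi\,dx=\int_D\zeta(\nabla u)\,\phi(u)\,\psi\,dx+\int_{\partial D}\rho(N_D)\,\Phi(u)\,\psi\,d\mathcal H^{n-1}.$$

The case $\phi(z)=e^{-z}$, $\psi=1$ is [U, Theorem 1.2].

### Earlier results

The proof in [U] approximates the epigraph by a sequence of convex bodies and applies to each the weighted Aleksandrov lemma of Kryvonos and Langharst [KL]. To exchange limit and derivative, it uses Willson's continuity and semigroup theorems for Wulff shapes, the weak continuity of weighted surface area measures, and uniform convergence of the derivatives on an interval. A second approximation adds the factor $|x|^{q-n}$ [U, Theorem 3.18]. A third treats unbounded domains for infimal convolutions [U, Theorem 1.3], improving a result of Huang, Liu, Xi and Zhao [HLXZ].

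I know of no other proof of the full theorem. The other results restrict the perturbation.

- For $\int e^{-u_t}$, Rotem [R] computed the right derivative when $\zeta=v^*$, extending Colesanti and Fragalà [CF]. He computed the two-sided derivative for bounded $\zeta$; see also Cordero-Erausquin and Klartag [CK].
- Falah and Rotem [FR, Section 2] obtained the two-sided derivative of $\int e^{-u_t}$, allowing unbounded domains, when $\zeta$ is the support function of a convex body. They use Rotem's formula and a theorem of Matheron.
- Li and Ye [LY] treat infimal convolutions for the Gaussian weight. Böröczky, Hu and Liu [BHL] treat infimal convolutions and support functions for centro-sectional functionals.

### What is new

We prove the following stronger statement directly.

**Theorem.** *Let $u$ be coercive, that is, $u(x)\to\infty$ as $|x|\to\infty$, and let $0\in\operatorname{int}D$. Assume that $\zeta(y)=\rho(y)+o(|y|)$ as $|y|\to\infty$. Let $q>0$ and $w\in C(\mathbb R^{n+1})$, and suppose that some Borel function $m:\mathbb R\to[0,\infty)$ satisfies*
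$$|w(sx,z)|\le m(z)\ \text{ for }(x,z)\in E,\ 0\le s\le2,\qquad \int_E m(z)\,|x|^{q-n}\,dx\,dz<\infty. \tag{1}$$
*Then*
$$F(t)=\int_{E_t}w(x,z)\,|x|^{q-n}\,dx\,dz$$
*converges absolutely for small $|t|$, and has the two-sided derivative*
$$\begin{aligned}F'(0)={}&\int_D\zeta(\nabla u(x))\,w(x,u(x))\,|x|^{q-n}\,dx\\&+\int_{\partial D}\rho(N_D(x))\Big(\int_{u(x)}^\infty w(x,z)\,dz\Big)|x|^{q-n}\,d\mathcal H^{n-1}(x).\end{aligned}\tag{2}$$
*Both integrals converge absolutely. The inner integral is $0$ where $u(x)=\infty$.*

Condition (1) is automatic under Ulivelli's hypotheses, as we check in Section 3.

Differentiating a Wulff shape along rays is the method of Huang, Lutwak, Yang and Zhang for convex bodies, also used in [KL]. Step 1 below is a version of [HLYZ, Lemma 4.3], proved here in full. The transfer of $\zeta$ to a hemisphere comes from [U]. Our class of perturbations is the "cosmically continuous" class of [FR]. That paper also writes the first variation as one integral over $\partial E$, and suggests that its curvilinear radial function might yield a more general Aleksandrov lemma.

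The new ingredient is the choice of rays: they start from a half-line rather than from a point. Above a fixed height they are horizontal, so the majorant $m(z)$ is constant along them. The factor $|x|^{q-n}$ is homogeneous along all of them. These two facts remove every approximation.

Besides elementary convexity and integration theory, we use two textbook facts.

- The boundary of a convex set with nonempty interior is locally a Lipschitz graph, and has a unique outer unit normal almost everywhere [Ro, Theorems 10.4 and 25.5].
- The change of variables formula holds for injective locally Lipschitz maps on such graphs. This is the area formula [F, §3.2].

## 2. Proof

**Set-up.** Adding a constant to $u$ adds the same constant to every $u_t$. After translating $w$ and $m$ accordingly, we may assume $u(0)<0$. Then $E$ contains a ball of some radius $r>0$ about the origin. Being an epigraph, it contains the ball of radius $r$ about every point of the half-line
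$$A=\{0\}\times[0,\infty).$$

On the closed lower unit hemisphere of $\mathbb R^{n+1}$ define
$$f(y,-\tau)=\tau\,\zeta(y/\tau)\quad(\tau>0),\qquad f(y,0)=\rho(y).$$
This function is continuous, because $f(y,-\tau)-\rho(y)=\tau(\zeta-\rho)(y/\tau)\to0$ uniformly as $\tau\to0$. Fix $C>0$ with $|f|\le Cr$. From now on $|t|\le 1/(2C)$.

Let $h(\xi)=\sup_{Y\in E}Y\cdot\xi$, so that $h(y,-1)=u^*(y)$. By definition, $(x,z)\in E_t$ means that $x\cdot y-z\le u^*(y)+t\zeta(y)$ for all $y$. Dividing by $\sqrt{1+|y|^2}$ gives
$$E_t=\{Y: Y\cdot\xi\le h(\xi)+tf(\xi)\ \text{ for all }\xi\in\Omega\},\tag{3}$$
where $\Omega=\{\xi\in S^n:\xi_{n+1}<0,\ h(\xi)<\infty\}$.

For $X=(x,z)\in\partial E$, let $P=(0,\max(z,0))$ be the nearest point of $A$. Put $V=X-P$ and, for $s>0$,
$$X_s=P+sV=\begin{cases}(sx,sz),&z<0,\\(sx,z),&z\ge0.\end{cases}$$
Where $E$ has a unique outer unit normal at $X$, call it $\nu$. It lies in the closed lower hemisphere, and $V\cdot\nu\ge r$.

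**Step 1: one ray.** *For each $X\in\partial E$ there is a number $\lambda_X(t)$ with*
$$X_s\in E_t\iff s\le\lambda_X(t),\qquad\quad |\lambda_X(t)-1|\le C|t|.\tag{4}$$
*If the normal at $X$ is unique, then*
$$\lambda_X'(0)=\frac{f(\nu)}{V\cdot\nu}.\tag{5}$$

For $\xi\in\Omega$ put
$$p(\xi)=h(\xi)-P\cdot\xi\ge r,\qquad a(\xi)=\frac{V\cdot\xi}{p(\xi)},\qquad b(\xi)=\frac{f(\xi)}{p(\xi)}.$$
By (3), $X_s\in E_t$ if and only if $sa\le1+tb$ on $\Omega$. Since $P$ is an interior point of $E$ and $X$ is a boundary point, $X_s\in E$ exactly when $s\le1$. Hence $\sup a=1$. As $|b|\le C$, statement (4) holds with
$$\lambda_X(t)=\inf_{a(\xi)>0}\frac{1+tb(\xi)}{a(\xi)}.$$

Now let the normal at $X$ be unique, and put $\beta=f(\nu)/(V\cdot\nu)$. We claim that
$$a(\xi_j)\to1\quad\Longrightarrow\quad b(\xi_j)\to\beta.\tag{6}$$
Suppose a subsequence of $(\xi_j)$ converges to $\xi\in S^n$. Along it, $p(\xi_j)=V\cdot\xi_j/a(\xi_j)\to V\cdot\xi$, that is, $h(\xi_j)\to X\cdot\xi$. Passing to the limit in $Y\cdot\xi_j\le h(\xi_j)$, for $Y\in E$, shows that $\xi$ is an outer normal at $X$, so $\xi=\nu$. Therefore $\xi_j\to\nu$ and $p(\xi_j)\to V\cdot\nu$, which proves (6).

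For $t\ne0$, choose $\xi_t$ attaining the infimum $\lambda_X(t)$ to within $t^2$, and choose $\eta_t$ with $a(\eta_t)\ge1/(1+t^2)$. Since $a\le1$ and $1+tb>0$,
$$1+tb(\xi_t)-t^2\ \le\ \lambda_X(t)\ \le\ (1+t^2)\big(1+tb(\eta_t)\big).$$
We also have $a(\xi_t)\ge(1-C|t|)/(1+C|t|+t^2)$, so both $a(\xi_t)$ and $a(\eta_t)$ tend to $1$ as $t\to0$. By (6), both bounds equal $1+t\beta+o(t)$. This proves (5).

**Step 2: polar coordinates about $A$.** *On $\partial E$ put $d\sigma=(V\cdot\nu)\,|x|^{q-n}\,d\mathcal H^n$. Let $k=q+1$ where $z<0$, and $k=q$ where $z\ge0$. Then for every Borel function $G\ge0$,*
$$\int_{\mathbb R^{n+1}}G(x,z)\,|x|^{q-n}\,dx\,dz=\int_{\partial E}\int_0^\infty G(X_s)\,s^{k-1}\,ds\,d\sigma(X).\tag{7}$$

The horizontal open rays from points of $A$, together with the open rays from the origin into $\{z<0\}$, partition $\mathbb R^{n+1}\setminus A$. Each starts in the interior of $E$. Each leaves $E$, since coercivity makes $E\cap\{z\le c\}$ compact for every $c$. So each meets $\partial E$ exactly once, and $(X,s)\mapsto X_s$ is a locally Lipschitz bijection from $\partial E\times(0,\infty)$ onto $\mathbb R^{n+1}\setminus A$.

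The set $\partial E\cap\{z=0\}$ is the boundary of the convex body $\{u\le0\}\subset\mathbb R^n$, so it is $\mathcal H^n$-null. Elsewhere $X_s=T_sX$, where $T_s=sI$ for $z<0$ and $T_s=\operatorname{diag}(s,\dots,s,1)$ for $z>0$. In both cases $\partial_sX_s=V=s^{-1}T_sV$. If $e_1,\dots,e_n$ is an orthonormal basis of the tangent space $\nu^\perp$, the Jacobian is therefore
$$\big|\det(T_se_1,\dots,T_se_n,s^{-1}T_sV)\big|=s^{-1}\det T_s\,(V\cdot\nu).$$
Multiplying by $|sx|^{q-n}$ gives $s^{k-1}(V\cdot\nu)|x|^{q-n}$, and the area formula yields (7).

**Step 3: dominated convergence.** For $z\ge0$ let $M(z)=m(z)$. For $z<0$ let $M(z)$ be the maximum of $|w|$ on the compact set $2(E\cap\{z\le0\})$. Then $|w(X_s)|\le M(z)$ for $0<s\le2$, and $M$, viewed as a function on $\mathbb R^{n+1}$, is constant along each ray. Taking $G=M\mathbf 1_E$ in (7) gives
$$\int_{\partial E}\frac Mk\,d\sigma=\int_EM(z)\,|x|^{q-n}\,dx\,dz<\infty,$$
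by (1) and the local integrability of $|x|^{q-n}$. Thus $M\in L^1(\sigma)$.

Since $\frac12\le\lambda_X(t)\le\frac32$, formulas (4) and (7) show that $F(t)$ converges absolutely and that
$$\frac{F(t)-F(0)}t=\int_{\partial E}\left[\frac1t\int_1^{\lambda_X(t)}w(X_s)\,s^{k-1}\,ds\right]d\sigma(X).$$
By (4), the bracket is at most $2^{q+1}CM$ in absolute value. By (5) and the continuity of $w$, it tends to $w(X)f(\nu)/(V\cdot\nu)$ almost everywhere. Dominated convergence gives the absolutely convergent integral
$$F'(0)=\int_{\partial E}f(\nu)\,w(X)\,|x|^{q-n}\,d\mathcal H^n(X).\tag{8}$$

**Step 4: the two terms.** The boundary $\partial E$ is the disjoint union of the graph of $u$ over $\operatorname{int}D$ and the wall $\{(x,z):x\in\partial D,\ z\ge u(x)\}$. Almost everywhere on the graph,
$$\nu=\frac{(\nabla u,-1)}{\sqrt{1+|\nabla u|^2}},\qquad d\mathcal H^n=\sqrt{1+|\nabla u|^2}\,dx,$$
so $f(\nu)\,d\mathcal H^n=\zeta(\nabla u)\,dx$. Almost everywhere on the wall, $\nu=(N_D,0)$, so $f(\nu)\,d\mathcal H^n=\rho(N_D)\,dz\,d\mathcal H^{n-1}$. Substituting in (8) gives (2). $\qquad\blacksquare$

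## 3. The results of [U] as special cases

**Compact domains.** Let $D$ be compact with $0\in\operatorname{int}D$, and take
$$w(x,z)=\phi(z)\psi(x),\qquad m=|\phi|\max_{2D}|\psi|.$$
Then (1) holds, because $E\subset D\times[\min u,\infty)$ and $\phi$ is integrable on $[\min u,\infty)$. By Fubini's theorem, $F(t)=\int\Phi(u_t)\,\psi\,|x|^{q-n}dx$. So (2) gives [U, Theorem 3.18].

Translating $u$ translates every $u_t$ by the same vector. Hence, for $q=n$, any interior point of $D$ can serve as the origin. This proves Ulivelli's theorem as stated in Section 1, and with it [U, Theorem 1.2]. The hypothesis $\phi(z)\to0$ is not needed, and $u$ need not be bounded on $D$.

The hypothesis $\operatorname{int}D\neq\emptyset$ appears in [U, Theorem 3.15] and must also be understood in its special case [U, Theorem 1.2]. Indeed, for $n=1$, $D=\{0\}$, $u(0)=0$ and $\zeta(y)=|y|$, one has $\int e^{-u_t}=2\max(t,0)$, which is not differentiable at $0$.

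**Unbounded domains.** If $w(x,z)=\phi(z)\ge0$, take $m=\phi$. Condition (1) then says only that $F(0)<\infty$. For $\phi(z)=e^{-z}$ this always holds, since a coercive convex function satisfies $u(x)\ge c|x|-c'$ with $c>0$. We obtain the following.

**Corollary.** *Let $u$ be coercive with $0\in\operatorname{int}D$, let $q>0$, and let $\zeta=\rho+o(|y|)$ be continuous. Then*
$$\frac d{dt}\Big|_{t=0}\int_{\mathbb R^n}e^{-u_t}|x|^{q-n}dx=\int_D\zeta(\nabla u)\,e^{-u}|x|^{q-n}dx+\int_{\partial D}\rho(N_D)\,e^{-u}|x|^{q-n}d\mathcal H^{n-1}.$$
*For $q=n$ it suffices that $D$ have nonempty interior.*

For $q=n$ this extends both cases in [FR, Section 2] to all cosmically continuous perturbations.

**Infimal convolutions.** Let $v$ be proper, convex and lower semicontinuous, with compact domain $L$. Let $h_L$ be the support function of $L$. For any $\varepsilon>0$ and any finite $\varepsilon$-net $S\subset L$,
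$$h_L(y)-\varepsilon|y|-\max_Sv\ \le\ v^*(y)\ \le\ h_L(y)-\min v .$$
So $v^*$ is finite, hence continuous, and the Corollary applies with $\zeta=v^*$ and $\rho=h_L$. For $t>0$, the function $u_t$ is the infimal convolution of $u$ and $t\,v(\cdot/t)$. This gives [U, Theorem 1.3] in the form in which it is restated and proved in Section 4 of [U], namely with $u$ coercive and $0\in\operatorname{int}D$. The assumption $v(0)<\infty$ made there is not needed.
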